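\documentclass[12pt,reqno]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}_\alpha}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Av}[1]{\big\langle\!\big\langle #1\big\rangle\!\big\rangle}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1.}\enspace}

\begin{document}

\title[Stable nonlocal Delaunay sets in $\R^2$]{Stable nonlocal Delaunay sets in $\R^2$\\ are straight bands}
\author{Claude}
\date{Autonomous unpublished manuscript}

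\begin{abstract}
We classify the stable planar nonlocal Delaunay sets, that is, the even periodic bands with constant nonlocal mean curvature. For every order $\alpha\in(0,1)$, we prove that all of them, apart from the straight bands, are unstable under volume-preserving periodic variations. There is no restriction on the amplitude, the slope, the neck size, or the number of necks. Instability was previously known only near a straight band and, at the first bifurcation, only for $\alpha$ close to $1$.

The result is a planar nonlocal counterpart of the theorem of Athanassenas and Vogel on the instability of unduloids. It implies that a smooth, symmetric, stable critical point of the periodic nonlocal perimeter, of any area, is either a straight band or an array with one drop per period.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with the stability of periodic planar sets of constant nonlocal mean curvature (NMC). Let $\alpha\in(0,1)$ and $K(z)=|z|^{-2-\alpha}$. The NMC of $E\subset\R^2$ at $X\in\partial E$ is
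\[
H_\alpha[E](X)=\mathrm{PV}\int_{\R^2}\{\chi_{E^c}(Y)-\chi_E(Y)\}K(X-Y)\,dY .
\]
By a \emph{nonlocal Delaunay set} we mean a set with constant NMC of the form
\begin{equation}\label{eq:E}
E=\{(z_1,z_2)\in\R^2:|z_2|<u(z_1)\},
\end{equation}
where $u$ is positive, even, $2\pi$-periodic, and of class $C^{1,\beta}$ for some $\beta>\alpha$. These sets are volume-constrained critical points of the periodic nonlocal perimeter
\[
\cP[E]=\int_{E\cap\Omega}\int_{E^c}K(X-Y)\,dY\,dX,\qquad \Omega=(-\pi,\pi)\times\R .
\]
As in \cite{Bru}, we call $E$ \emph{stable} if the second derivative of $\cP$ is nonnegative along every periodic variation that preserves $|E\cap\Omega|$ and the two symmetries of $E$.

The local model for this problem is a liquid bridge between two parallel plates. In $\R^3$ the periodic surfaces of revolution with constant mean curvature include, besides cylinders and spheres, a whole family of unduloids. Athanassenas \cite{Ath} and Vogel \cite{Vog} proved that none of the unduloids is stable. The result depends on the dimension, since unduloids do solve the isoperimetric problem in a slab of $\R^n$ for some volumes when $n\ge10$; see Pedrosa and Ritor\'e \cite{PR}. In the local setting one can integrate the ordinary differential equation for the profile. No such tool is available for the NMC.

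The nonlocal problem is already nontrivial in the plane. Cabr\'e, Fall, Sol\`a-Morales, and Weth \cite{CFSW} found non-straight Delaunay sets bifurcating from a straight band, and higher dimensions were treated in \cite{CFW}. The functional $\cP$ was introduced by D\'avila, del Pino, Dipierro, and Valdinoci \cite{DDDV}. Cabr\'e, Csat\'o, and Mas \cite{CCM} proved that it has minimizers of every volume, and that in the plane they are, up to translations, of the form \eqref{eq:E} with $u\ge0$ even. The straight band $u\equiv R$ is stable exactly when $R\ge R_1$, where $R_1=R_1(\alpha)$ is the unique solution of
\[
\int_\R(1-\cos t)K(t,0)\,dt=\int_\R(1+\cos t)K(t,2R_1)\,dt ;
\]
see \cite[Theorem 1.3]{CCM} and \cite[Proposition 3.5]{Bru}.

Bruera \cite{Bru} began the study of the stability of non-straight Delaunay sets. He showed that a branch $E_m(a)$ bifurcates from the band of radius $R_1/m$ for every $m\ge1$, and that $E_m(a)$ is unstable for small $a\neq0$ if $m\geq2$, or if $m=1$ and $\alpha$ is close to $1$. For $m=1$ and other values of $\alpha$ the evidence was numerical. He also pointed out that Delaunay sets of large amplitude might be stable, or even minimizers.

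In this paper we show that this never happens.

\subsection{Main results}
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\alpha\in(0,1)$, and let $E\subset\R^2$ be a nonlocal Delaunay set. Then, $E$ is stable for $\cP$ if, and only if, it is a straight band of radius $R\ge R_1$.
\end{theorem}

In particular, the sets $E_m(a)$ are unstable for all $m\ge1$, all $a\ne0$, and all $\alpha\in(0,1)$. This proves the claim left open in \cite[Remark 1.6]{Bru}. The theorem applies equally to Delaunay sets which do not lie on these branches.

If the profile is allowed to vanish, we obtain the dichotomy between bands and drops that is expected in \cite{CCM,Bru} for minimizers. It holds in the larger class of stable sets.

\begin{corollary}\label{cor:dich}
Let $\alpha\in(0,1)$. Let $E$ be a nonempty smooth open set of the form \eqref{eq:E}, with $u\ge0$ bounded, even, and $2\pi$-periodic. Assume that $E$ has constant NMC, and that the second derivative of $\cP$ is nonnegative along all volume-preserving periodic variations of $E$, symmetric or not.

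Then, either $E$ is a straight band of radius $R\ge R_1$, or $E$ consists of the $2\pi$-translates of a single bounded connected set.
\end{corollary}

\begin{remark}\label{rem:model}
The idea of the proof can be seen in the local equation $-u''+\kappa/u=h$, with $\kappa>0$. Let $u>0$ be a nonconstant $2\pi$-periodic solution with mean $\av{u}=1$, and let $w=u-1$. The second variation is $Q(\varphi)=\av{(\varphi')^2-\kappa\varphi^2/u^2}$. If $Q(\cos)+Q(\sin)\ge0$, then $\kappa\le1$ by Jensen's inequality. Subtracting from $Q(w)$ twice the equation tested with $w$, we get
\[
Q(w)=-\av{(w')^2-\kappa w^2}-\kappa\av{w^4/u^2}<0
\]
by Wirtinger's inequality. We will use the same three test functions.

For the NMC there are two obstacles. First, the term that replaces $(w')^2$ grows only linearly in the slope, so Wirtinger's inequality is not available. Second, the term that replaces $w^4/u^2$ changes sign, because $K(t,\cdot)$ is not convex. To overcome the first, we use a dual function whose size is controlled by the inequality $Q(\cos)+Q(\sin)\ge0$. To overcome the second, we prove that stable profiles are monotone on a half-period and use that $K$ is subharmonic.
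\end{remark}

Besides \cite{Bru}, the closest works are those of Seo \cite{Seo1,Seo2}, who proved that straight cylinders are the only minimizers for large volumes. In the plane it suffices that the radius be at least $14$ periods. Those papers compare energies, also through lower bounds of linear growth, and do not address the other critical points or intermediate volumes. By \cite{CCM}, Corollary \ref{cor:dich} applies to every smooth minimizer with bounded profile, whatever its area. For local equations such as the one in Remark \ref{rem:model}, it is known that convexity of the coefficient makes all nonconstant positive periodic solutions unstable; see Laugesen and Pugh \cite{LP}. Two other ingredients are classical as well: reflection positivity \cite{FILS}, and the use of $|u'|$ as a test function, for which we refer to \cite[Appendix C]{CCM2} in the periodic nonlocal setting.

We stress that evenness is part of the definition of a Delaunay set and is used in the proof. We make no claims in dimensions $n\ge3$, and we do not determine the shape of the drops in Corollary \ref{cor:dich}.

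The paper is organized as follows. Section \ref{sec:form} collects the variation formulas. In Section \ref{sec:mono} we prove that stable profiles are monotone. Section \ref{sec:inst} contains the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:dich}. Two computational lemmas about the kernel are postponed to Section~\ref{sec:comp}.

\section{The second variation at a nonlocal Delaunay set}\label{sec:form}

Since we will rescale $E$, we work with a general period $L=2\ell$, and we set $\xi=\pi/\ell$ and $I=(0,\ell)$. Throughout, $u\in C^{1,\beta}$ is positive, even, and $L$-periodic. We write
\[
\delta_-\varphi=\varphi(x)-\varphi(x-t),\qquad \delta_0\varphi=\varphi(x)+\varphi(x-t),\qquad a=\delta_-u,\qquad b=\delta_0u .
\]
We denote by $\av{f}$ the mean of $f$ in $x$ over a period, and we let $\Av{f}=\int_\R\av{f(\cdot,t)}\,dt$. Let $\mathcal H$ be the Sobolev space $H^{(1+\alpha)/2}(\R/L\Z)$, whose elements are continuous.

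Set $G(t,z)=\int_0^zK(t,y)\,dy$. By \cite[Lemma 4.1]{CFSW}, the NMC of $E$ at $(x,u(x))$ is
\[
H_\alpha(u)(x)=2\,\mathrm{PV}\!\int_\R G(t,a)\,dt+2\int_\R\{G(t,\infty)-G(t,b)\}\,dt .
\]
The change of variables $(x,t)\mapsto(x-t,-t)$ gives, for $\varphi\in\mathcal H$,
\begin{equation}\label{eq:weak}
\av{\varphi H_\alpha(u)}=\Av{G(t,a)\,\delta_-\varphi+\{G(t,\infty)-G(t,b)\}\,\delta_0\varphi}.
\end{equation}
The linearization of \eqref{eq:weak} is the bilinear form
\begin{equation}\label{eq:Q}
Q(\varphi,\chi)=\Av{K(t,a)\,\delta_-\varphi\,\delta_-\chi-K(t,b)\,\delta_0\varphi\,\delta_0\chi},\qquad Q(\varphi):=Q(\varphi,\varphi).
\end{equation}
By \cite[Lemma 3.4]{Bru} and density, a Delaunay set is stable if, and only if,
\begin{equation}\label{eq:stab}
Q(\varphi)\ge0\qquad\text{for every even }\varphi\in\mathcal H\text{ with }\av{\varphi}=0 .
\end{equation}
Both the constant-NMC equation and \eqref{eq:stab} are invariant under dilations of $E$ and under its translation by a half-period.

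\begin{lemma}\label{lem:jacobi}
If $H_\alpha(u)$ is constant, then $u'\in\mathcal H$ and $Q(u',\varphi)=0$ for all $\varphi\in\mathcal H$.
\end{lemma}

\begin{proof}
Let $p_\varepsilon=(u(\cdot+\varepsilon)-u)/\varepsilon$. Subtracting the identities \eqref{eq:weak} for $u(\cdot+\varepsilon)$ and $u$, we get
\[
\Av{K^-_\varepsilon\,\delta_-p_\varepsilon\,\delta_-\varphi}=\Av{K^0_\varepsilon\,\delta_0p_\varepsilon\,\delta_0\varphi},
\]
where $K_\varepsilon^-$ and $K^0_\varepsilon$ are averages of $K(t,\cdot)$ that tend pointwise to $K(t,a)$ and $K(t,b)$. As $u$ is Lipschitz, $K^-_\varepsilon$ is comparable to $|t|^{-2-\alpha}$ uniformly in $\varepsilon$. Moreover, $K^0_\varepsilon\le K(t,2\min u)$. The choice $\varphi=p_\varepsilon$ shows that $p_\varepsilon$ is bounded in $\mathcal H$. Hence $p_\varepsilon\rightharpoonup u'$ in $\mathcal H$, and we can pass to the limit by dominated convergence.
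\end{proof}

We will need two properties of the kernel. First, we have
\begin{equation}\label{eq:gauss}
K(t,z)=\frac1{\Gamma(1+\alpha/2)}\int_0^\infty e^{-s(t^2+z^2)}s^{\alpha/2}\,ds .
\end{equation}
The periodic heat kernel is strictly decreasing on a half-period (see the appendix of \cite{CCM}). Thus,
\begin{equation}\label{eq:per}
K^{\rm per}(t,z):=\sum_{k\in\Z}K(t+kL,z)\quad\text{is even in $t$ and strictly decreasing for }t\in I .
\end{equation}
Second, for $z>0$ and some constant $C_\alpha>0$ (see \cite[8.432, formulas 3 and 5]{GR}),
\begin{equation}\label{eq:laplace}
\widehat K(\omega,z):=\int_\R\cos(\omega t)K(t,z)\,dt=C_\alpha\int_{|\omega|}^\infty e^{-\lambda z}(\lambda^2-\omega^2)^{\alpha/2}\,d\lambda .
\end{equation}

\section{On the monotonicity of stable Delaunay sets}\label{sec:mono}

Condition \eqref{eq:stab} involves only even functions. In this section we show that it controls the odd ones too, and that it forces $E$ to have a single neck per period.

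\begin{proposition}\label{prop:mono}
Assume that $u$ is nonconstant, that $H_\alpha(u)$ is constant, and that \eqref{eq:stab} holds. Then, $Q(\varphi)\ge0$ for every odd $\varphi\in\mathcal H$, and $u$ is monotone in $I$.
\end{proposition}

\begin{proof}
We proceed in three steps.

\step{Step 1. Reduction to a half-period}
Define
\[
\cK(x,y)=K^{\rm per}(x-y,u(x)-u(y))+K^{\rm per}(x-y,u(x)+u(y)),\qquad \cK^*(x,y)=\cK(x,-y).
\]
For $x,y\in I$ we have $\operatorname{dist}(x+y,L\Z)>|x-y|$. Hence $\cK^*<\cK$ in $I\times I$, by \eqref{eq:per}. Since $(\delta_0\varphi)^2=2\varphi(x)^2+2\varphi(x-t)^2-(\delta_-\varphi)^2$, we have
\[
L\,Q(\varphi)=\iint_{(-\ell,\ell)^2}\cK(x,y)(\varphi(x)-\varphi(y))^2\,dx\,dy-\int_{-\ell}^\ell V\varphi^2\,dx,
\]
where $V=4\int_\R K(t,b)\,dt$ is bounded and even.

Let $\varphi\in\mathcal H$ be odd. Let $\varphi^e$ be the even periodic function equal to $\varphi$ in $I$, and let $\varphi^+$ be the odd periodic function equal to $|\varphi|$ in $I$. We split $(-\ell,\ell)^2$ into four squares. Using $\cK^*<\cK$, we find that $\varphi^e,\varphi^+\in\mathcal H$, and that
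\begin{align}
L\{Q(\varphi)-Q(\varphi^e)\}&=8\iint_{I^2}\cK^*(x,y)\,\varphi(x)\varphi(y)\,dx\,dy,\label{eq:oe}\\
L\{Q(\varphi)-Q(\varphi^+)\}&=4\iint_{I^2}(\cK-\cK^*)(x,y)\,\{|\varphi(x)\varphi(y)|-\varphi(x)\varphi(y)\}\,dx\,dy,\label{eq:op}
\end{align}
with absolutely convergent integrals.

\step{Step 2. Reflection positivity}
We claim that
\begin{equation}\label{eq:RP}
Q(\varphi^e)<Q(\varphi)\qquad\text{for every odd }\varphi\in\mathcal H\setminus\{0\}.
\end{equation}
Fourier inversion in \eqref{eq:laplace}, with the roles of the two variables exchanged, gives
\[
K(t,z)=\frac{C_\alpha}{2\pi}\iint_{\lambda>|\omega|}e^{-\lambda|t|}\cos(\omega z)(\lambda^2-\omega^2)^{\alpha/2}\,d\lambda\,d\omega\qquad(t\ne0).
\]
Summing over the periods, we obtain for $x,y\in I$
\[
\cK^*(x,y)=\frac{C_\alpha}{\pi}\iint_{\lambda>|\omega|}\big(e^{-\lambda(x+y)}+e^{-\lambda(\ell-x)}e^{-\lambda(\ell-y)}\big)\cos(\omega u(x))\cos(\omega u(y))\,\frac{(\lambda^2-\omega^2)^{\alpha/2}}{1-e^{-\lambda L}}\,d\lambda\,d\omega .
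\]
Without the cosines this integral equals $2K^{\rm per}(x+y,0)$, which is at most $C\cK^*(x,y)$ because $u$ is Lipschitz. So we may apply Fubini's theorem, and \eqref{eq:oe} becomes an integral of squares. If it vanishes, then $\int_Ie^{-\lambda x}\cos(\omega u(x))\varphi(x)\,dx=0$ whenever $\lambda>|\omega|$. Taking $\omega=0$ gives $\varphi=0$. This proves \eqref{eq:RP}.

\step{Step 3. Conclusion}
The function $u'$ is odd and nonzero, and $Q(u')=0$ by Lemma \ref{lem:jacobi}. By \eqref{eq:RP}, $Q((u')^e)<0$. Hence $\int_Iu'\ne0$, by \eqref{eq:stab}.

Given an odd $\varphi\in\mathcal H$, choose $\kappa\in\R$ with $\int_I(\varphi-\kappa u')=0$. Then, by Lemma \ref{lem:jacobi}, \eqref{eq:RP}, and \eqref{eq:stab},
\[
Q(\varphi)=Q(\varphi-\kappa u')\ge Q\big((\varphi-\kappa u')^e\big)\ge0 .
\]
Finally, if $u'$ changed sign in $I$, then \eqref{eq:op} would give $Q((u')^+)<Q(u')=0$. This is impossible, as $(u')^+$ is odd.
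\end{proof}

\section{On the instability of non-straight Delaunay sets}\label{sec:inst}

The heart of the paper is the next inequality. Notice that $u$ is not required to solve any equation in it.

\begin{proposition}\label{prop:key}
Assume that $u$ is nonconstant, nonincreasing in $I$, and that $\av{u}=1/2$. Let $w=u-1/2$. If
\begin{equation}\label{eq:cossin}
Q(\cos(\xi\,\cdot))+Q(\sin(\xi\,\cdot))\ge0,
\end{equation}
then $Q(w)<2\av{wH_\alpha(u)}$.
\end{proposition}

We assume the hypotheses of Proposition \ref{prop:key} in Subsections \ref{sub:amp} and \ref{sub:pt}.

\subsection{A bound on the amplitude}\label{sub:amp}
We define
\begin{gather*}
B=\int_\R K(t,1)\,dt,\qquad r(\omega)=\frac{\widehat K(\omega,1)}{B},\qquad J(t)=K(t,0)-K(t,1)>0,\\
j(\omega)=\int_\R(1-\cos(\omega t))J(t)\,dt,\qquad \rho(\omega)=\frac{j(\omega)}{2Br(\omega)},\qquad N(\omega)=\frac{(1+\alpha)(1+r(\omega))}{2r(\omega)} .
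\end{gather*}
By homogeneity, $\widehat K(\omega,z)=Bz^{-1-\alpha}r(\omega z)$. The band of radius $1/2$ is stable for the period $L$ exactly when $\rho(\xi)\ge1$. The following lemma is proved in Section \ref{sec:comp}.

\begin{lemma}\label{lem:r}
The following hold for $\omega>0$.
\begin{enumerate}
\item $r$ is positive and decreasing, and $\omega^{-\alpha}r(\omega)$ is convex.
\item $\rho(\omega)/\omega^2$ is nondecreasing.
\item $N(\omega)\ge e\omega^2/4$. If $\rho(\omega)\ge1$, then also $N(\omega)\ge1.65$.
\end{enumerate}
\end{lemma}

Write $\theta=\xi x\in(-\pi,\pi)$. Since $w$ is even, nonincreasing in $I$, and has zero mean,
\begin{equation}\label{eq:layer}
w(x)=\int_0^\pi\Big(\chi_{\{|\theta|<s\}}-\frac s\pi\Big)\,dm(s),\qquad w_k:=\av{w\cos(k\theta)}=\int_0^\pi\frac{\sin(ks)}{\pi k}\,dm(s)\quad(k\neq0),
\end{equation}
for a nonzero measure $m\ge0$. We let $A=2w_1>0$ be the amplitude of the first harmonic. From $|\sin(2s)|\le2\sin s$ we see that $2w_2\le A$.

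We first show that, under \eqref{eq:cossin}, the straight band with the same area as $E$ is stable, with a margin that grows with $A$.

\begin{lemma}\label{lem:amp}
We have $\rho(\xi)-1\ge\frac{81}{58}N(\xi)A^2$.
\end{lemma}

\begin{proof}
Since $K(t,a)\le K(t,0)$, \eqref{eq:cossin} gives
\begin{equation}\label{eq:S1}
j(\xi)+B(1-r(\xi))=\int_\R(1-\cos(\xi t))K(t,0)\,dt\ge\Av{(1+\cos(\xi t))K(t,b)} .
\end{equation}

\step{Step 1. Discarding Fourier modes}
For $k,n\in\Z$, let $T(k,n)$ be the mean over $(x,y)\in(-\ell,\ell)^2$ of $e^{ik\xi(x-y)}\widehat K(n\xi,u(x)+u(y))$. By \eqref{eq:laplace},
\[
T(k,n)=C_\alpha\int_{|n|\xi}^\infty\big|\av{e^{ik\xi x}e^{-\lambda u}}\big|^2(\lambda^2-n^2\xi^2)^{\alpha/2}\,d\lambda\ge0 .
\]
By Poisson summation, the right-hand side of \eqref{eq:S1} equals $\sum_{n\in\Z}\{T(n,n)+T(n+1,n)\}$. We keep only $n=0$ and $n=-1$. Let $\EE$ denote the mean over $(-\ell,\ell)^2$ with the probability density $1+\cos(\xi(x-y))$, and write $b=u(x)+u(y)$. We obtain
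\[
\Av{(1+\cos(\xi t))K(t,b)}\ge\EE\big[\widehat K(0,b)+\widehat K(\xi,b)\big]=B\,\EE\big[b^{-1-\alpha}(1+r(\xi b))\big].
\]

\step{Step 2. Jensen's inequality}
Both marginals of $\EE$ are uniform, so $\EE[b]=1$ and $M:=\EE[1/b]\ge1$. For the probability measure with density $1/(Mb)$ with respect to $\EE$, the mean of $b$ is $1/M$. The function $z\mapsto z^{-\alpha}(1+r(\xi z))$ is convex and $r$ is decreasing, by Lemma \ref{lem:r}. Therefore,
\[
\EE\big[b^{-1-\alpha}(1+r(\xi b))\big]\ge M^{1+\alpha}(1+r(\xi/M))\ge M^{1+\alpha}(1+r(\xi)).
\]
We insert this in \eqref{eq:S1} and use $M^{1+\alpha}-1\ge(1+\alpha)(M-1)$ to get
\begin{equation}\label{eq:rhoM}
\rho(\xi)-1\ge N(\xi)(M-1).
\end{equation}

\step{Step 3. A lower bound for $M$}
Let $f=\cos(\xi x)+\cos(\xi y)$. Then $\EE[f]=0$. For fixed $x$, the conditional means of $f$ and $f^2$ are $\frac32\cos\theta$ and $\frac32+\cos(2\theta)$. Hence, by symmetry in $x$ and $y$,
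\[
\EE[bf]=\tfrac32A,\qquad \EE[bf^2]=\tfrac32+2w_2\le\tfrac32+A .
\]
For every $\kappa\in\R$, the Cauchy--Schwarz inequality yields
\[
1=\EE[1-\kappa f]^2\le M\,\EE[b(1-\kappa f)^2]\le M\big\{1-3\kappa A+\kappa^2(\tfrac32+A)\big\}.
\]
With $\kappa=3A/(3+2A)$ we find $1/M\le1-9A^2/(6+4A)$. Since $4A-9A^2\le4/9$,
\[
M-1\ge\frac{9A^2}{6+4A-9A^2}\ge\frac{81}{58}A^2 .
\]
Together with \eqref{eq:rhoM}, this proves the lemma.
\end{proof}

In particular, $\rho(\xi)>1$, and we can define $\eta\in(0,1)$ by
\begin{equation}\label{eq:eta}
(2\eta-\eta^2)\,\rho(\xi)=1 .
\end{equation}
The dual function mentioned in Remark \ref{rem:model} is the $L$-periodic solution of
\begin{equation}\label{eq:psi}
-\psi''=\eta\,\xi^2w,\qquad\av{\psi}=0 .
\end{equation}
The point is that $\eta$ is small whenever $w$ is large, so that $\psi$ obeys a universal bound.

\begin{lemma}\label{lem:psi}
We have $|\delta_-\psi|\le\frac12\min\{|t|,1\}$ for all $x$ and $t$.
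\end{lemma}

\begin{proof}
Let $\sigma=1-\eta$. By \eqref{eq:eta}, $\eta^2(\rho(\xi)-1)=\sigma^2(1-\sigma)/(1+\sigma)$. On $[0,1]$ this function is largest at $\sigma=(\sqrt5-1)/2$, where it equals $\sigma^5=0.0901\ldots<1/11$. By Lemmas \ref{lem:amp} and \ref{lem:r}\,(3), we have $\rho(\xi)-1\ge2.3A^2$ and $\rho(\xi)-1\ge0.94\,\xi^2A^2$. It follows that
\[
\eta A<\frac15\qquad\text{and}\qquad\eta\,\xi A<\frac1{\sqrt{10}}<\frac1\pi .
\]
On $[0,\pi]$, the primitive of $\chi_{\{\theta<s\}}-s/\pi$ that vanishes at $0$ is a tent function of height $s(1-s/\pi)\le\sin s$. By \eqref{eq:layer}, $\int_0^\pi\sin s\,dm(s)=\pi A/2$. Integrating \eqref{eq:psi} once and twice, we conclude that
\[
\sup|\psi'|\le\frac\pi2\,\eta\,\xi A<\frac12,\qquad \max\psi-\min\psi\le\frac{\pi^2}4\,\eta A<\frac{\pi^2}{20}<\frac12 .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}\label{sub:pt}
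For $t\ne0$, $s\ge0$, and $c>-1$, define
\begin{align*}
S_t(s)&=2sG(t,s)-s^2K(t,s)-s^2K(t,1),\\
e_t(c)&=c^2\{K(t,1)+K(t,1+c)\}-2c\int_1^{1+c}K(t,z)\,dz .
\end{align*}
We take $\varphi=w$ in \eqref{eq:weak} and \eqref{eq:Q}, and we note that $\delta_-w=a$ and $\delta_0w=b-1$. Since $\av{\delta_0w}=0$, we may replace $G(t,\infty)$ by $G(t,1)$ in \eqref{eq:weak}. Using $a^2-(b-1)^2=-4w(x)w(x-t)$, we arrive at
\begin{equation}\label{eq:identity}
2\av{wH_\alpha(u)}-Q(w)=\Av{S_t(|a|)+e_t(b-1)-4K(t,1)\,w(x)w(x-t)}.
\end{equation}

The term $S_t(s)$ is negative for large $s$. However, $|a|\le b$ because $u$ is positive, and this lets us borrow from the second term. The following elementary inequality is proved in Section~\ref{sec:comp}.

\begin{lemma}\label{lem:point}
For all $t\ne0$, $s\in\R$, and $|d|\le\frac12\min\{|t|,1\}$,
\[
S_t(|s|)+e_t\big((|s|-1)_+\big)\ge J(t)\,(2sd-d^2).
\]
\end{lemma}

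What is left of the second term has no pointwise sign, but its integral is positive.

\begin{lemma}\label{lem:rem}
We have $\Av{e_t(b-1)-e_t((|a|-1)_+)}>0$.
\end{lemma}

\begin{proof}
Let $q(s)=s(s-1)$ for $s\ge1$ and $q(s)=0$ for $s<1$. The error formula for the trapezoidal rule gives
\[
e_t(c)=c\int_1^{1+c}(z-1)(1+c-z)K_{zz}(t,z)\,dz=\int_0^\infty K_{zz}(t,z)\Phi_z(c)\,dz,
\]
where $\Phi_z(c)=|z-1|^3q(c/(z-1))$ is a nonnegative convex function of $c$. Set
\[
F_z(y,y')=\Phi_z(y+y')-\Phi_z\big((|y-y'|-1)_+\big),\qquad g_z(t)=\av{F_z(w(x),w(x-t))}.
\]
The quantity in the statement equals $\int_0^\infty\!\int_\R K_{zz}(t,z)g_z(t)\,dt\,dz$. Fubini's theorem applies because $g_z$ vanishes for $z$ outside a compact subset of $(0,\infty)$.

If $z<1$, the second term in $F_z$ is zero. If $z>1$, then $\Phi_z$ is nondecreasing and vanishes on $(-\infty,0]$, so that this term is $\Phi_z(|y-y'|-1)$. Since $|a|-1\le b-1$, in both cases $g_z\ge0$. Moreover, in both cases $F_z$ is a convex function of $y+y'$ minus a convex function of $y-y'$. Hence $\partial_y\partial_{y'}F_z$ is a nonnegative measure. Up to a constant independent of $t$, it follows that $g_z(t)$ is a positive superposition of the functions
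\[
t\mapsto\av{\chi_{\{w>y\}}(x)\,\chi_{\{w>y'\}}(x-t)},\qquad y,y'\geq\min w
\]
(one may first mollify $F_z$). The superlevel sets of $w$ are arcs of $\R/L\Z$ centered at $0$, so each of these functions is nonincreasing in $I$. Thus, $g_z$ is even, $L$-periodic, and nonincreasing in $I$. By \eqref{eq:per},
\[
\int_\R K_{tt}(t,z)g_z(t)\,dt=-2\int_I\partial_tK^{\rm per}(t,z)\,dg_z(t)\le0 .
\]
Since $K_{tt}+K_{zz}=(2+\alpha)^2(t^2+z^2)^{-2-\alpha/2}>0$, we deduce that
\[
\int_\R K_{zz}(t,z)g_z(t)\,dt\ge\int_\R\Delta K(t,z)\,g_z(t)\,dt\ge0 .
\]
The last inequality is strict for $1<z<1+2\max w$, because then $g_z(0)=\av{\Phi_z(2w)}>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
By Lemma \ref{lem:psi}, we can apply Lemma \ref{lem:point} with $s=a$ and $d=\delta_-\psi$. Together with \eqref{eq:identity} and Lemma \ref{lem:rem}, it gives
\[
2\av{wH_\alpha(u)}-Q(w)>\Av{J(t)\{2\,\delta_-w\,\delta_-\psi-(\delta_-\psi)^2\}-4K(t,1)\,w(x)w(x-t)}.
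\]
The Fourier coefficients of $\psi$ are $\eta w_k/k^2$. By Parseval's identity, the right-hand side equals
\[
\sum_{k\ne0}\Big\{2j(k\xi)\Big(\frac{2\eta}{k^2}-\frac{\eta^2}{k^4}\Big)-4Br(k\xi)\Big\}w_k^2
=4B\sum_{k\ne0}r(k\xi)\Big\{\frac{\rho(k\xi)}{k^2}\Big(2\eta-\frac{\eta^2}{k^2}\Big)-1\Big\}w_k^2 .
\]
By Lemma \ref{lem:r}\,(2), $\rho(k\xi)/k^2\ge\rho(\xi)$. Hence every term is nonnegative, by \eqref{eq:eta}.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The stability of straight bands is characterized in \cite[Proposition 3.5]{Bru}. Suppose that $E$ is stable and that $u$ is nonconstant. After a dilation we may assume that $\av u=1/2$. By Proposition \ref{prop:mono}, $u$ is monotone in $I$. Translating by $\ell$ if needed, we may assume that it is nonincreasing.

We have $Q(\cos(\xi\,\cdot))\ge0$ by \eqref{eq:stab}, and $Q(\sin(\xi\,\cdot))\ge0$ by Proposition \ref{prop:mono}. Since $H_\alpha(u)$ is constant and $\av w=0$, Proposition \ref{prop:key} yields $Q(w)<0$. As $w$ is even, this contradicts \eqref{eq:stab}.
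\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dich}]
Assume first that $u>0$ everywhere. Then $\partial E$ does not meet the horizontal axis. On its upper part $\Sigma$, the outer normal $\nu$ satisfies $\nu_2\ge0$. Suppose that $\nu_2(X)=0$ at some $X\in\Sigma$. Differentiating the NMC along the vertical tangent at $X$ (cf.\ \cite[Section 2]{CFSW}), and writing $\overline Y=(Y_1,-Y_2)$, we get
\[
0=\int_{\partial E}\nu_2(Y)K(X-Y)\,dS(Y)=\int_\Sigma\nu_2(Y)\{K(X-Y)-K(X-\overline Y)\}\,dS(Y)>0,
\]
a contradiction. Hence $\nu_2>0$ on $\Sigma$. Thus $u$ is smooth, and Theorem \ref{thm:main} applies.

Assume now that $u$ vanishes somewhere. Then the components of $E$ are bounded. Since $E$ is smooth, there are finitely many of them per period, and their closures are disjoint. Let $F$ be the union of the $2\pi$-translates of one of them, and suppose that $F'=E\setminus F$ is nonempty. For small $v\in\R^2$, the set $E_v=(F+v)\cup F'$ is a volume-preserving periodic variation of $E$, and
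\[
\cP[E_v]=\cP[F]+\cP[F']-2\int_{F\cap\Omega}\int_{F'}K(X+v-Y)\,dY\,dX .
\]
Since $\Delta K>0$, the Laplacian of this function at $v=0$ is negative. So is, therefore, its second derivative in one of the coordinate directions, contrary to our assumption.
\end{proof}

\section{Computations for the kernel}\label{sec:comp}

In this section we give the two proofs that were postponed above.

\subsection{Proof of Lemma \ref{lem:r}}
Let $\gamma=(1+\alpha)/2$. Taking the Fourier transform of \eqref{eq:gauss} in $t$, we find
\begin{equation}\label{eq:r}
r(\omega)=\frac1{\Gamma(\gamma)}\int_0^\infty e^{-s-\omega^2/(4s)}s^{\gamma-1}\,ds .
\end{equation}
In particular, $r$ is positive and decreasing, and $r(0)=1$. It is a multiple of $\omega^\gamma$ times the modified Bessel function of the second kind of order $\gamma$ \cite[8.432, formula 6]{GR}. Hence it solves
\begin{equation}\label{eq:ode}
(\omega^{-\alpha}r')'=\omega^{-\alpha}r .
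\end{equation}
It follows that
\[
(\omega^{-\alpha}r)''=\omega^{-\alpha}\Big(r-\frac{\alpha r'}{\omega}+\frac{\alpha(1+\alpha)r}{\omega^2}\Big)>0,
\]
which proves (1).

By homogeneity, $j(\omega)=C\omega^{1+\alpha}-B+Br(\omega)$ for some constant $C$. Thus $(\omega^{-\alpha}j')'=B\omega^{-\alpha}r$, by \eqref{eq:ode}. Also, $j(0)=0$ and $j'(\omega)=O(\omega)$, since $\int_\R t^2J(t)\,dt<\infty$. Integrating twice, we get
\begin{equation}\label{eq:j}
j(\omega)=B\omega^2\int_0^1\frac{v^{-\alpha}-v}{1+\alpha}\,r(\omega v)\,dv .
\end{equation}
Setting $\omega=e^y$ and $s=e^x$ in \eqref{eq:r}, we have
\[
\Gamma(\gamma)\,r(e^y)=\int_\R\exp\big(\gamma x-e^x-\tfrac14e^{2y-x}\big)\,dx .
\]
The exponent is concave in $(x,y)$, so $\log r(e^y)$ is concave by Pr\'ekopa's theorem \cite{Pre}. Therefore, $r(\omega v)/r(\omega)$ is nondecreasing in $\omega$ for each $v\in(0,1)$. Now (2) follows from \eqref{eq:j}.

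Next, from \eqref{eq:r} and $\omega^2e^{-\omega^2/(4s)}\le4s/e$ we obtain
\begin{equation}\label{eq:w2r}
\omega^2r(\omega)\le\frac{4\gamma}e=\frac{2(1+\alpha)}e .
\end{equation}
Hence $N\ge(1+\alpha)/(2r)\ge e\omega^2/4$.

Finally, assume that $\rho(\omega)\ge1$. If $\alpha\ge2/3$, then $N\ge1+\alpha\ge5/3$, because $r\le1$. Let $\alpha\le2/3$. By \eqref{eq:j} and $r\le1$, we have $2r\le j/B\le\omega^2/(2(1-\alpha))$. Together with \eqref{eq:w2r}, this gives $r^2\le(1+\alpha)/(2e(1-\alpha))$. Consequently,
\[
2N=(1+\alpha)\Big(1+\frac1r\Big)\ge1+\alpha+\sqrt{2e(1-\alpha^2)} .
\]
The right-hand side is concave in $\alpha$. It equals $3.33\ldots$ at $\alpha=0$ and $3.40\ldots$ at $\alpha=2/3$. Thus $N\ge1.65$, and (3) is proved. \qed

\subsection{Proof of Lemma \ref{lem:point}}
We may assume that $t>0$ and $s\geq0$. Write $k(z)=K(t,z)$. We first show that
\begin{equation}\label{eq:D}
D(z):=\int_0^z\frac{k(y)-k(z)}{k(0)-k(z)}\,dy\ge\frac12\min\{t,z\}\qquad\text{for all }z>0 .
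\end{equation}
The function $k$ is the power $(2+\alpha)/3<1$ of $(t^2+z^2)^{-3/2}$. By concavity of this power, the integrand in \eqref{eq:D} is at least its value for $\alpha=1$. For $\alpha=1$, we use $\int_0^z(t^2+y^2)^{-3/2}dy=z\,t^{-2}(t^2+z^2)^{-1/2}$ to find
\[
D(z)=\frac{z\,v(1+v)}{1+v+v^2},\qquad v=\frac t{\sqrt{t^2+z^2}} .
\]
If $z\le t$, then $v\ge1/\sqrt2$. Hence $v+v^2\ge1$, and $D(z)\ge z/2$. If $z\ge t$, then $zv\ge t/\sqrt2$ and $3v^2\le1+v$. Hence $D(z)\ge3t/(4\sqrt2)>t/2$. This proves \eqref{eq:D}.

Let $\tilde k=k-k(1)$. Then $\tilde k(0)=J(t)$, and
\[
S_t(s)=2s\int_0^s\tilde k-s^2\tilde k(s),\qquad e_t(c)=c^2\tilde k(1+c)-2c\int_1^{1+c}\tilde k .
\]
If $0\le s\le1$, then $\tilde k(s)\ge0$, and \eqref{eq:D} gives
\begin{align*}
S_t(s)&=2s\int_0^s\{k(y)-k(s)\}\,dy+s^2\tilde k(s)\\
&\ge s\min\{t,s\}\,\{k(0)-k(s)+\tilde k(s)\}=J(t)\min\{st,s^2\}.
\end{align*}
Both $s^2$ and $st$ are at least $2sd-d^2$, since $|d|\le t/2$. This settles the case $s\le 1$, as $e_t(0)=0$.

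If $s\ge1$, adding the two formulas above we obtain
\[
S_t(s)+e_t(s-1)=2s\int_0^1\tilde k+2\int_1^s\{k(y)-k(s)\}\,dy+k(1)-k(s).
\]
Since $k$ is decreasing, the right-hand side is at least $2s\int_0^1\tilde k=2sJ(t)D(1)$. By \eqref{eq:D}, this is at least $J(t)\,s\min\{t,1\}\ge J(t)(2sd-d^2)$. \qed

\end{document}
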